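\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\PBL}{\mathcal{PBL}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\OS}{\Omega_{\Psi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Topological invariance of the branch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Olimb showed that the branch locus of a self-similar substitution tiling space is a topological invariant when two of its tilings are asymptotic in more than a hemisphere of directions, and in certain planar cases. We remove the hypothesis on asymptotic pairs, in every dimension. We also weaken self-similarity to the condition that all eigenvalues of the expansion have the same modulus, so that rotations and Jordan blocks are allowed. Every homeomorphism between two such tiling spaces is homotopic to one that is linear along orbits and preserves the stable relation. The condition on the eigenvalues cannot be dropped: each non-scalar diagonal matrix with integer entries at least $2$ is the expansion of two substitutions whose tiling spaces are homeomorphic and whose branch loci are not.
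\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The tiling space $\OP$ of a substitution $\Phi$ in $\R^d$ carries two kinds of dynamics: translation, and the substitution itself. The translation orbits are the path components, so every homeomorphism respects them. The stable manifolds of $\Phi$, which run across the orbits, have no such evident topological description. For $d=1$, Barge and Swanson (\cite{BS}) proved that homeomorphic tiling spaces have conjugate powers of their substitutions. The points at which two orbits begin to be stably related are therefore topologically determined, and asymptotic orbits are an effective means of telling one-dimensional tiling spaces apart (\cite{BD}, \cite{G}).

Barge and Olimb (\cite{BO}) introduced a higher-dimensional counterpart of these points. Two tilings form a {\em branch pair} if they are stably related throughout an open half-space but not at the origin, and the {\em branch locus} $\BL(\Phi)$ is swept out by moving such tilings along the boundary of their sector of asymptotic directions. Their main theorem is that a homeomorphism between self-similar tiling spaces can be replaced by one that matches the branch loci, provided two distinct tilings are uniformly asymptotic on a neighborhood of a closed hemisphere of directions. For $d=2$ they reach the same conclusion if the expansion factor is a Pisot number or if two non-parallel line pairs have a member in common (\cite[Theorems 1 and 5]{BO}). Each of these hypotheses serves to match a periodic point of one substitution with a periodic point of the other, so that the pointed rigidity theorem of Kwapisz (\cite{K1}) can be applied.

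In this article we show that none of the hypotheses is needed, and that the result extends beyond self-similarity. Call a substitution {\em isotropic} if all eigenvalues of its expansion have the same modulus; the expansion need not be diagonalizable. We prove (Theorem \ref{main}) that if $\Phi$ is isotropic and $\Psi$ is any substitution, then every homeomorphism from $\OP$ to $\OS$ is homotopic to one that preserves the stable relation. If $\Psi$ is also isotropic, the new homeomorphism is linear along orbits and takes $\BL(\Phi)$ onto $\BL(\Psi)$. Invariance fails for general substitutions. Every non-scalar diagonal matrix with integer entries at least $2$ is the expansion of two topologically conjugate substitutions, one with branch locus of dimension at most $d-1$ and the other with branch locus equal to the whole tiling space (Theorem \ref{sharp}). Among these diagonal expansions, then, isotropy is exactly the condition for invariance.

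With Jordan blocks present, powers of the two substitutions need not be conjugate (Example 1), so we work with the stable relation directly. We renormalize a symmetry $g$ of $\OP$ to $\Phi^{-k}g\Phi^k$. Renormalization of this kind is used in \cite{K1} and, for subshifts, in \cite{HP}, \cite{ST} and \cite{CL}. The renormalized maps preserve the stable relation up to an exponentially small error, but their linear parts may be unbounded. We show that the linear parts are polynomial in $k$. If the return vectors do not lie in a lattice, this forces an iterated commutator to vanish. If they do, polynomial recurrence takes the place of compactness.

Section \ref{sec:background} fixes notation. In Section \ref{sec:definitions} we recall the definition of the branch locus and straighten self-homeomorphisms. The theorems and examples are in Section \ref{sec:invariance}, and the proofs are completed in Section \ref{sec:proofs}.

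\section{Background}\label{sec:background}

Our conventions are those of \cite{BO}. In particular, a tile is a marked compact set that is the closure of its interior; tiles need not be polyhedra. Every substitution $\Phi$ is assumed to be primitive, with a non-periodic tiling space of finite local complexity (FLC). The translation action is then minimal and uniquely ergodic, and $\Phi$ is an expansive homeomorphism of $\OP$ with $\Phi(T-x)=\Phi(T)-\Lambda x$, where $\Lambda$ is the expansion (\cite{AP}, \cite{S1}, \cite{S2}). Tile boundaries have measure zero (\cite{P}).

We write $X=\OP$ and $\tau_x(T)=T-x$. The inner product on $\R^d$ is chosen so that $\|\Lambda^{-1}\|<1$, and $B_r$ is the closed ball of radius $r$ about $0$. Two tilings {\em agree on} a set if they have the same tiles meeting that set. Tilings are close when they agree on a large ball after a small translation. They are {\em stably related}, written $T\sim T'$, if the distance between $\Phi^nT$ and $\Phi^nT'$ tends to $0$. The letter $C$ denotes constants whose value may change. We use four standard facts.
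\begin{itemize}
\item[(F1)] There is $\epsilon_0\in(0,1)$ so that $T$ and $T-x$ share no tile if $0<|x|<\epsilon_0$.
\item[(F2)] There is $r_0$ so that $T$ and $T'$ agree at $0$ whenever $\Phi^nT$ and $\Phi^nT'$ agree on $\Lambda^nB_{r_0}$ for some $n\ge0$. (For $n=1$ this is recognizability, \cite{S2}. The general case follows by summing a geometric series.)
\item[(F3)] $T\sim T'$ if and only if $\Phi^nT$ and $\Phi^nT'$ agree at $0$ for some, and hence all large, $n$ (\cite[Lemma 3]{BO}).
\item[(F4)] A homeomorphism $h$ of tiling spaces satisfies $h(T-x)=h(T)-\alpha(T,x)$ for a unique continuous function $\alpha$. (The spaces are locally products of a disk and a Cantor set; see \cite{K1}, \cite{JS}.)
\end{itemize}

Passing to a power of $\Phi$ changes neither $X$, nor $\sim$, nor the set of periodic points. We may therefore assume that some tile $\rho$ has $0$ in its interior and belongs to $\Phi(\rho)$. Put
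\[
T_0=\bigcup_n\Phi^n(\rho),\qquad Y=\{T:\rho\in T\},\qquad \CC(T)=\{x:T-x\in Y\}.
\]
Then $\Lambda\CC(T)\subset\CC(\Phi T)$, and there is $s$ so that every ball of radius $s$ meets every $\CC(T)$. A {\em return vector} is an element of some $\CC(T)-\CC(T)$. Two points of $\CC(T)$ at distance $r$ are joined within $\CC(T)$ by $O(1+r)$ steps of length at most $3s$, and by FLC these steps come from a finite set. So the return vectors generate a finitely generated group $R\subset\R^d$, with $\Lambda R\subset R$. Let $V\subset\R^d$ be its rational span.

\section{Definitions and preliminary results}\label{sec:definitions}

For $T,T'\in X$ let
\[
D(T,T')=\{x\in\R^d:T-x\nsim T'-x\}.
\]
By (F3) this set is closed, and whether it contains $x$ depends only on the tiles of $T$ and $T'$ that contain $x$. Also $D(\Phi T,\Phi T')=\Lambda D(T,T')$. Compactness and (F2) give
\begin{equation}\label{coarse}
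\begin{split}
D(T,T')\cap(x+B_{r_0})=\emptyset\ &\Longrightarrow\ T,T'\text{ agree at }x\\
&\Longrightarrow\ x\notin D(T,T').
\end{split}
\end{equation}

In this notation the definitions of \cite{BO} read as follows. The pair $(T,T')$ is a {\em branch pair} if $D=D(T,T')$ contains $0$ and misses an open half-space with $0$ on its boundary. Its {\em sector} $S(T,T')$ is the component of $\{v\in\mathbb S^{d-1}:D\cap\R_{>0}v=\emptyset\}$ containing the corresponding hemisphere, and $\tilde\partial S(T,T')$ consists of those $v\in\partial S(T,T')$ for which $D\cap\R_{>0}v$ is unbounded. The {\em branch locus} is
\[
\BL(\Phi)=\bigcup_{(T,T')}cl\{T-tv:t\ge0,\ v\in\tilde\partial S(T,T')\},
\]
the union being over all branch pairs. Restricting to $\Phi$-periodic branch pairs gives the {\em periodic branch locus} $\PBL(\Phi)$. (One may also include the members of branch pairs for which $\tilde\partial S$ is empty, as is done for the half-hex in \cite{BO}. Our results hold with either convention.)

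A continuous map $g$ of tiling spaces is {\em linear}, with {\em linear part} $L\in GL_d(\R)$, if $g(T-x)=g(T)-Lx$. Such a map is onto, by minimality. A homeomorphism $g$ is {\em exact} if $T\sim T'$ is equivalent to $gT\sim gT'$. An exact linear homeomorphism satisfies $D(gT,gT')=LD(T,T')$, so it matches branch pairs, sectors and branch loci.

The {\em defect} of a linear map $g:X\to X$ is
\[
\delta(g)=\inf\{r:D(gT,gT')\subset LD(T,T')+B_r\text{ for all }T,T'\}.
\]
By \eqref{coarse}, the defect is finite if and only if $g$ is {\em local}, meaning that tilings which agree on some fixed ball have images which agree at $0$. It is zero if and only if $T\sim T'$ implies $gT\sim gT'$. We have
\[
\delta(gg')\le\delta(g)+\|L\|\delta(g'),\qquad \delta(\tau_x)\le|x|,\qquad\delta(\Phi^{\pm1})=0.
\]
Call $g$ {\em tame} if some translate $\tau_xg$ has defect zero. Compositions of tame maps are tame. Let $G$ be the group of linear homeomorphisms of $X$ that are local and have local inverse. For a local linear map $g$ we write
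\[
g_k=\Phi^{-k}g\Phi^k,\qquad L_k=\Lambda^{-k}L\Lambda^k.
\]
Thus $\delta(g_k)\le\|\Lambda^{-k}\|\delta(g)$, which tends to $0$ exponentially.

\begin{lemma}\label{compact}
Let $f_j:X\to X$ be linear maps with a common linear part $L$ and bounded defects. Then, along a subsequence, $f_j=\tau_{x_j}f$ for a single map $f$ and vectors $x_j\to0$.
\end{lemma}
\begin{proof}
By \eqref{coarse} there is $r$ so that every $f_j$ sends tilings that agree on $B_r$ to tilings that agree on $B_1$. By repetitivity there is $r'$ so that every $T$ agrees on $B_r$ with $T_0-x$ for some $x\in B_{r'}$. Pass to a subsequence along which $f_jT_0$ converges. There are $x_j\to0$ so that, for large $j$, the tilings $f_jT_0+x_j$ all agree on $LB_{r'}$. Then for every $T$ the tilings $f_jT+x_j$ all agree at $0$. Hence the maps $\tau_{-x_j}f_j$ coincide.
\end{proof}

\begin{lemma}\label{tame}
\begin{itemize}
\item[(a)] If $\delta(\tau_x)=0$ then $x=0$.
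\item[(b)] If the maps $f_j$ have a common linear part and $\delta(f_j)\to0$, then some $f_j$ is tame.
\item[(c)] A local map with linear part $I$ is tame, and some positive power of it is a translation.
\item[(d)] If $g\in G$ and $g_1^{-1}g$ is tame, then $g$ is tame.
\item[(e)] If $g\in G$ and $g^{-1}$ are both tame, then a translate of $g$ is exact.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{compact} to the maps $\tau_{jx}$ and use non-periodicity. For (b), the map $f$ of that lemma has defect zero.

If $g$ is as in (c), then by (b) some $g_k$ is tame, and so is $g$. Translate $g$ to have defect zero. By Lemma \ref{compact}, $g^i=\tau_xg^j$ for some $i>j$ and some $x$. As $g$ is onto, $g^{i-j}=\tau_x$.

In (d), each $g_{j+1}^{-1}g_j=\Phi^{-j}(g_1^{-1}g)\Phi^j$ is tame, so $g$ is the composition of $g_k$ with a tame map. Some translate of $g$ therefore has defect at most $\delta(g_k)$, and (b) applies.

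In (e) we may assume $\delta(g)=0=\delta(\tau_xg^{-1})$. Then $\delta(\tau_x)=0$, so $x=0$.
\end{proof}

A {\em cylinder} is the set $Z$ of all tilings that agree with $T_0$ on a given ball $B_r$. The set $Y$ is one. A {\em local cocycle} on $Z$ is a function $c(T,z)$, defined when $T,T-z\in Z$ and with values in a finite-dimensional real vector space, that is locally constant in $T$ and satisfies $c(T,z+z')=c(T,z)+c(T-z,z')$.

\begin{lemma}\label{growth}
For each local cocycle $c$ there are a linear map $A$ and $\theta\in(0,1)$ so that $|c(T,z)-Az|\le C(1+|z|)^\theta$.
\end{lemma}
\begin{proof}
Fix $T\in Z$. Extend $z\mapsto c(T,z)$ to $\R^d$ by using the nearest point at which it is defined, breaking ties lexicographically, and convolve with a smooth compactly supported probability density. The resulting function $f$ differs boundedly from $c(T,\cdot)$. Its derivative at $x$ is bounded and is determined by the pattern of $T-x$ on a fixed ball $B_r$.

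Label each tile by the patch meeting its $r$-neighborhood. Since $\Lambda B_r\supset B_r$, the substitution acts on labeled tiles, and it is primitive by repetitivity. By the Perron--Frobenius theorem there are $A$ and $\kappa<1$ so that the average of $df$ over any supertile of level $n$ is $A+O(\kappa^n)$. Fill a cube of large side $t$ with supertiles of the largest level whose diameters are at most $\sqrt t$. The part left over has volume $O(t^{d-1/2})$, so the average of $df$ over the cube is $A+O(t^{-\epsilon})$ for some $\epsilon>0$. Averaging $f$ over such cubes changes it by $O(t)$. Hence $|f(z)-f(0)-Az|\le Ct+C|z|t^{-\epsilon}$. Take $t=|z|^{1/2}$. None of the constants depends on $T$.
\end{proof}

\begin{lemma}\label{cocycle}
Let $h$ be a homeomorphism of $X$ onto a substitution tiling space, and let $\alpha$ be as in {\rm(F4)}. There are a cylinder $Z$ and a continuous $\epsilon:Z\to\R^d$ so that $\tilde h(T):=h(T)-\epsilon(T)$ has the following properties.
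\begin{itemize}
\item[(a)] $\tilde h(T-z)=\tilde h(T)-c(T,z)$ for a local cocycle $c$ on $Z$.
\item[(b)] Both $\alpha(T,x)$ and $c(T,x)$ equal $Ax+O((1+|x|)^\theta)$, for some invertible $A$ and some $\theta\in(0,1)$.
\item[(c)] If $T,T'\in Z$ agree on $B_r$ and $r$ is large, then $\tilde hT$ and $\tilde hT'$ agree on $B_{r/C}$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $r'$ so that $h$ sends tilings that agree on $B_{r'}$ to tilings that agree on $B_1$ after a translation shorter than $\epsilon_0/4$. Let $Z$ be the cylinder of radius $r'$, and let $\epsilon(T)$ be the short translation that makes $hT$ agree with $hT_0$ on $B_1$. Then $c(T,z)=\alpha(T,z)+\epsilon(T-z)-\epsilon(T)$ is continuous in $T$. Its values are displacements between two copies of a tile in a tiling, and these form a discrete set. This proves (a).

Every tiling is a bounded translate of one in $Z$, so the estimate in (b) follows from Lemma \ref{growth}. The same estimate for $h^{-1}$ shows that $A$ is invertible.

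In (c), for each $x\in B_{r-r'}$ there is $t(x)$ within $\epsilon_0/4$ of $\alpha(T',x)-\alpha(T,x)$ so that $hT$ and $hT'-t(x)$ agree on $\alpha(T,x)+B_1$. By (F1), $t$ is locally constant, hence constant, and its value is $\epsilon(T')-\epsilon(T)$. So $\tilde hT$ and $\tilde hT'$ agree on $\alpha(T,B_{r-r'})$. This set contains $B_{r/C}$, by (b) for $h^{-1}$.
\end{proof}

We call $A$ the {\em slope} of $h$. Slopes multiply under composition.

For the rest of this section $\Phi$ is isotropic, with eigenvalues of modulus $\lambda$. Thus
\begin{equation}\label{iso}
\|\Lambda^n\|\le C(1+|n|)^d\lambda^n\qquad(n\in\Z).
\end{equation}
Let $W=V\otimes_\Q\R$ and let $E$ be the kernel of the natural surjection $W\to\R^d$. The map $\Lambda$ acts on $V$, $W$ and $E$. Its eigenvalues on $V$ fall into {\em classes} of algebraic conjugates. Part (a) of the next lemma is a form of the Perron property of expansions (compare \cite{KS}, \cite{K2}).

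\begin{lemma}\label{algebra}
\begin{itemize}
\item[(a)] $E$ is the spectral subspace of $W$ for the eigenvalues of modulus less than $\lambda$. Consequently the elements of $R$ have algebraic coordinates in any basis of $\R^d$ chosen from $R$.
\item[(b)] Either $E=0$, and $R$ is a lattice in $\R^d$, or every class has a member of modulus less than $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{growth} to the cocycle $c(T,z)=z\in W$ on $Y$. We get a linear $\iota:\R^d\to W$ with $\|z-\iota z\|\le C(1+|z|)^\theta$ for return vectors $z$. These are relatively dense and are preserved by $\Lambda$, so $\iota$ is a section of $W\to\R^d$ commuting with $\Lambda$. The vectors $z-\iota z$ span $E$, and $\|\Lambda^n(z-\iota z)\|=O((n^d\lambda^n)^\theta)$. So the eigenvalues on $E$ have modulus at most $\lambda^\theta$, while those on $W/E$ have modulus $\lambda$. In particular $E$ is defined over the algebraic numbers, which gives the statement about coordinates.

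Since $V\cap E=0$, every class has a member of modulus $\lambda$. Suppose all conjugates of some eigenvalue $a$ have modulus $\lambda$. Then every automorphism $\sigma$ of $\overline\Q$ satisfies $|\sigma(\lambda^2)|=|\sigma(a)\sigma(\bar a)|=\lambda^2$. For any eigenvalue $b$ of modulus $\lambda$ we get $|\sigma(b)||\sigma(\bar b)|=\lambda^2$, and neither factor exceeds $\lambda$. Hence all eigenvalues have modulus $\lambda$, and $E=0$.
\end{proof}

\begin{lemma}\label{returns}
Let $h$ be a homeomorphism of $X$ onto itself, with cocycle $c$ as in Lemma \ref{cocycle}. There are integers $0\le l=l(n)=O(\log n)$ so that, for all large $n$ and all $T,T-z\in Y$, the vector $\Lambda^{l-n}c(\Phi^nT,\Lambda^nz)$ is a return vector.
\end{lemma}
\begin{proof}
Both $\Phi^nT$ and $\Phi^nT-\Lambda^nz$ contain $\Phi^n(\rho)$, so they lie in $Z$ for large $n$. By \eqref{iso} and Lemma \ref{cocycle}(c), their images under $\tilde h$ agree on the ball of radius $\lambda^n/(Cn^d)$. This ball contains $\Lambda^{n-l}B_{s+r_0}$ for a suitable $l=O(\log n)$. Applying $\Phi^{l-n}$ and (F2), we get two tilings that agree on $B_s$ and differ by the stated vector. They share a copy of $\rho$.
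\end{proof}

For self-similar substitutions, the linearization in the next proposition is due to Kwapisz (\cite{K1}).

\begin{proposition}\label{linear}
Let $h$ be a homeomorphism of $X$ onto itself, with slope $L$. There is $g\in G$, with linear part $L$, of the form $g(T)=h(T)-u(T)$ with $u$ continuous.
\end{proposition}
\begin{proof}
Put $c_n(T,z)=c(\Phi^nT,\Lambda^nz)$. Choose $T_i,T_i-e_i\in Y$ so that $e_1,\dots,e_d$ is a basis of $\R^d$. By Lemma \ref{algebra}, the coordinates of elements of $R$ in this basis lie in a fixed number field. Suppose $T,T-z\in Y$ and $|z|\le3s$. Write $z=\sum t_ie_i$ and consider
\[
\xi_n=\Lambda^{l-n}\Bigl(c_n(T,z)-\sum_it_ic_n(T_i,e_i)\Bigr).
\]
The linear terms from Lemma \ref{cocycle}(b) cancel, so $|\xi_n|\le Cn^C\lambda^{-(1-\theta)n}$. On the other hand, by Lemma \ref{returns}, $\xi_n$ is a combination of $d+1$ return vectors of length at most $Cn^C$, with coefficients from a fixed finite set of algebraic numbers. Each of these return vectors is a sum of at most $Cn^C$ vectors from a fixed finite subset of $R$. So the coordinates of $\xi_n$ have bounded denominators, and all their conjugates are at most $Cn^C$ in modulus. Taking field norms, we find that $\xi_n=0$ once $n$ exceeds a bound independent of $T$ and $z$.

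Fix such an $n$. Then $c_n(T,z)$ is a linear function of $z$ alone, first for $|z|\le3s$ and then, by additivity, for all $z$. By Lemma \ref{cocycle}(b) it is $L\Lambda^nz$. Thus $c(T,z)=Lz$ whenever $T,T-z\in\Phi^nY$, and
\[
g(T-x):=\tilde h(T)-Lx\qquad(T\in\Phi^nY,\ x\in\R^d)
\]
is well defined on $X$. It equals $h-u$, where $u(T-x)=\epsilon(T)+Lx-\alpha(T,x)$. Both $g$ and $u$ are continuous, because $\Phi^nY\times\Lambda^nB_s\to X$ is a quotient map. By (F2), two tilings that agree on a large ball are moved into $\Phi^nY$ by a common bounded translation. So $g$ is local, by Lemma \ref{cocycle}(c).

The same construction for $h^{-1}$ gives a local map $g'$ with linear part $L^{-1}$. The maps $g'g$ and $gg'$ commute with translations and preserve each orbit, so by minimality they are translations. Hence $g\in G$.
\end{proof}

We now pass to a further power of $\Phi$, so that no ratio of two distinct eigenvalues of $\Lambda$ on $V$ is a root of unity. Let $\Lambda=\Lambda_sU$ be the Jordan decomposition on $V$, with $U$ unipotent, and let $P_a$ be the projection of $V\otimes\mathbb C$ onto the generalized eigenspace for $a$.

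\begin{lemma}\label{poly}
Let $g\in G$ have linear part $L$. Then $L$ preserves $V$ and commutes there with $\Lambda_s$, so that $L_k=U^{-k}LU^k$ is a polynomial in $k$. Moreover there is $n_0$ with $L_kR\subset\Lambda^{-n_0}R$ for all $k\in\Z$.
\end{lemma}
\begin{proof}
For $h=g$ we may take $c(T,z)=Lz$. By Lemma \ref{returns}, $\Lambda^{l-n}L\Lambda^n$ maps $R$ into $R$ for large $n$, and it sends a fixed set of generators to return vectors of length at most $Cn^C$. So in a basis of $R$ it is an integer matrix with entries at most $Cn^C$. Now
\[
P_b\Lambda^{l-n}L\Lambda^nP_a=a^nb^{l-n}\,U^{l-n}P_bLP_aU^n,
\]
and the powers of $U$ grow at most polynomially in every absolute value of the splitting field. If $P_bLP_a\ne0$, it follows that $a/b$ has size at most $1$ in all these absolute values. By Kronecker's theorem $a/b$ is a root of unity, so $a=b$.

Finally, the value of a polynomial at any integer is an integer combination of its values on a fixed, sufficiently long, block of consecutive integers. Take a block of large integers $n$, for which $L_nR\subset\Lambda^{-l(n)}R$.
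\end{proof}

\section{Invariance of the branch locus}\label{sec:invariance}

\begin{theorem}\label{main}
Let $h_0:\OP\to\OS$ be a homeomorphism between primitive, non-periodic, FLC substitution tiling spaces of any dimension, and suppose that $\Phi$ is isotropic. Then $h_0$ is homotopic to a homeomorphism $h$ with the following properties.
\begin{itemize}
\item[(i)] $T\sim T'$ if and only if $hT\sim hT'$.
\item[(ii)] If $\Psi$ is isotropic, or if $h_0$ is linear, then $h$ is linear. It then takes the branch pairs of $\Phi$ onto those of $\Psi$, and $h(\BL(\Phi))=\BL(\Psi)$.
\item[(iii)] If the expansion of $\Phi$ is diagonalizable over $\mathbb C$, then $h$ takes the $\Phi$-periodic points onto the $\Psi$-periodic points.
\end{itemize}
\end{theorem}

\begin{corollary}
If $\OP$ and $\OS$ are homeomorphic self-similar substitution tiling spaces, then some homeomorphism between them takes $\BL(\Phi)$ onto $\BL(\Psi)$ and $\PBL(\Phi)$ onto $\PBL(\Psi)$.
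\end{corollary}

{\em Sketch of proof of Theorem \ref{main}:} The main step is to show that every element of $G$ is tame, with one argument for each alternative in Lemma \ref{algebra}(b). Proposition \ref{linear} and Lemma \ref{tame}(e) then replace $h_0^{-1}\Psi h_0$ by an exact element of $G$, and $h_0$ is homotopic to a conjugacy between this element and $\Psi$. The details are in Section \ref{sec:proofs}.

\smallskip
\noindent\textbf{Example 1: The half-hex with a Jordan block.}
\smallskip

The half-hex substitution $\Phi$ has expansion $2I$. Cabezas and Petite (\cite{CP}) show that, in lattice coordinates, every matrix in $GL_2(\Z)$ is the linear part of an element of $G$. Choose $g$ with unipotent linear part $J\ne I$. The map $g\Phi$ permutes the orbits of the three branch points (\cite[Example 1]{BO}), so some power of it has a fixed tiling. By \cite{S3}, that tiling is mutually locally derivable with a fixed tiling of a substitution $\Psi$ with expansion $(2J)^n$ for some $n$. Both $\Phi$ and $\Psi$ are isotropic, and their tiling spaces are homeomorphic. No positive powers of them are conjugate, since the slope of a conjugacy would conjugate the expansions.

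\smallskip
\noindent\textbf{Example 2: A sheared product.}
\smallskip

Let $\Lambda=\mathrm{diag}(m_1,\dots,m_d)$, where the $m_i\ge2$ are integers, not all equal. Order the coordinates so that $m:=m_1<n:=m_2$. For $i\ne2$ let $\sigma_i$ be any primitive non-periodic substitution of constant length $m_i$. Let $\sigma_2$ act on the letters $+,0,-$, which we also read as the numbers $1,0,-1$, by
\[
+\mapsto0^{n-m}\,{+}^{m},\qquad -\mapsto0^{n-m}\,{-}^{m},\qquad 0\mapsto0^{n-2}\,{-}\,{+}.
\]
This is primitive, and the letters of $\sigma_2^k(b)$ sum to $m^kb$. In a periodic sequence the sums over words of equal length differ boundedly, so $\sigma_2$ is non-periodic. The product $\Phi=\sigma_1\times\dots\times\sigma_d$ is a substitution on marked unit cubes with expansion $\Lambda$, and $\OP=\Omega_1\times\dots\times\Omega_d$.

By the contraction principle there are unique continuous functions $\phi_b$ on $[0,1]$ with $\phi_b(0)=0$, $\phi_b(1)=b$ and
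\[
m\,\phi_b\Bigl(\frac{j+y}{n}\Bigr)=b_1+\dots+b_j+\phi_{b_{j+1}}(y)\qquad(0\le j<n,\ 0\le y\le1),
\]
where $\sigma_2(b)=b_1\cdots b_n$. The contraction preserves the inequalities $\phi_b\le\max(b,0)$, so these hold. For $T=(T_1,\dots,T_d)\in\OP$, let $\phi_T:\R\to\R$ be the function that vanishes at $0$ and has the increments of $\phi_b$ on each tile of $T_2$ of type $b$. Then $\phi_{\Phi T}(ny)=m\phi_T(y)$.

All but countably many of the time-$t$ maps of a minimal flow on a compact metric space are minimal. So we can choose $\omega>0$ such that translation by $\omega m^k$ is minimal on $\Omega_1$ for every $k\ge0$. Let $h(T)$ be the image of the tiling $T$ under the shear
\[
\chi_T(x)=(x_1+\omega\phi_T(x_2),x_2,\dots,x_d).
\]
The shape of a sheared cube is determined by its mark, and the relative positions of neighboring tiles are determined by their marks and adjacency. Since $\chi_{\Phi T}\Lambda=\Lambda\chi_T$, the sheared cubes carry a primitive FLC substitution $\Psi$ with expansion $\Lambda$. The tiling $T_2$, and hence $\chi_T$, can be read from $h(T)$. So $h:\OP\to\OS$ is a homeomorphism, and
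\begin{equation}\label{shear}
h\Phi=\Psi h,\qquad h(T-x)=h(T)-\chi_T(x).
\end{equation}
In particular $\OS$ is non-periodic. This is a shape deformation in the sense of \cite{CS}, chosen so that the deformed tiles still inflate linearly.

\begin{theorem}\label{sharp}
Let $\Lambda$ be a non-scalar diagonal $d\times d$ matrix whose diagonal entries are integers at least $2$. The substitutions $\Phi$ and $\Psi$ of Example 2 both have expansion $\Lambda$ and are topologically conjugate, but $\BL(\Phi)$ has dimension at most $d-1$ while $\BL(\Psi)=\OS$. In particular the two branch loci are not homeomorphic.
\end{theorem}

For $\Lambda=\mathrm{diag}(2,4)$, the self-similar substitution $\sigma_1^2\times\sigma_2$ has the same tiling space and stable relation as $\Phi$. So in Theorem \ref{main}(ii) it is not enough that one of the two substitutions be self-similar. We do not know whether (i) holds when neither substitution is isotropic, or whether (iii) holds in the presence of Jordan blocks.

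\section{Proofs of the main theorems}\label{sec:proofs}

Until the end of the proof of Theorem \ref{main}, $\Phi$ is isotropic and has been replaced by a power as in Sections \ref{sec:background} and \ref{sec:definitions}.

Suppose first that $E\ne0$. Call a class of eigenvalues {\em Pisot} if each of its members has modulus equal to $\lambda$ or less than $1$. Let $V_1\subset V$ be the primary component of a Pisot class. Then $V_1\otimes\R=H^+\oplus H$, where $\Lambda$ expands $H^+$ and contracts $H$, and $H\ne0$ by Lemma \ref{algebra}(b). By Lemma \ref{poly}, $G$ acts on $H$ through its linear parts. The proof of the next lemma uses Rauzy windows with a non-archimedean factor (see \cite{Si}), and a count modeled on the overlap algorithm of \cite{S1}.

\begin{lemma}\label{flag}
Every non-zero $G$-invariant subspace $H'\subset H$ has a proper $G$-invariant subspace $H''$ such that $\Lambda$ commutes with the action of $G$ on $H'/H''$.
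\end{lemma}
\begin{proof}
{\em Windows.} Let $R_1$ be the projection of $R$ to $V_1$, and put $\hat R_1=\bigcup_n\Lambda^{-n}R_1$. Let $H_f$ be the Hausdorff completion of $\hat R_1$ for the topology in which the groups $\Lambda^nR_1$ form a neighborhood base at $0$. The group $\HH=H\times H_f$ is locally compact, and we write $|\cdot|$ for its Haar measure. On it $\Lambda$ acts as a contracting automorphism and, by Lemma \ref{poly}, the linear parts of $G$ act as automorphisms. For $v\in\hat R_1$ let $v^+$ and $v^*$ be its images in $H^+$ and $\HH$. For $v\in R$ we use the same notation after projecting to $R_1$.

If $v^*$ lies in a given compact set, then $v$ lies in a fixed lattice $\Lambda^{-n}R_1$ of $H^+\oplus H$. So only finitely many $v\in\hat R_1$ have both $v^+$ and $v^*$ in given compact sets. A closed subgroup of $H$ that is mapped into itself by an invertible contraction is a subspace. It follows that each $\Lambda^nR_1$ projects densely into $H$, and hence that $R_1^*$ is dense in an open subgroup of $\HH$.

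For $T\in Y$ choose a bounded sequence $c_n\in\CC(\Phi^{-n}T)$ and put $\psi(T)=\lim(\Lambda^nc_n)^*$. The vectors $\Lambda c_{n+1}-c_n$ are bounded return vectors, so the limit exists. For the same reason it does not depend on the choices, and it is continuous in $T$ by (F2). We have
\[
\psi(T_0)=0,\qquad\psi(\Phi T)=\Lambda\psi(T),\qquad\psi(T-z)=\psi(T)-z^*
\]
whenever $T,T-z\in Y$. The compact set $K=\psi(Y)$ has positive measure. Indeed, $c\mapsto c^+$ extends to a linear surjection $\R^d\to H^+$ by Lemma \ref{algebra}(a), so for each $w\in R_1$ there is $c\in\CC(T_0)$ with $|c^+-w^+|\le C$. Then $-w^*\in K+(c^*-w^*)$, and only finitely many differences $c^*-w^*$ occur while $w^*$ stays in a compact set. Thus finitely many translates of $K$ cover a non-empty open set.

Choose $r_1$ with $\Lambda B_{r_1-s}\supset B_{r_1}$. Let $Y_1,\dots,Y_N$ be the classes of $Y$ under agreement on $B_{r_1}$, and put $K_i=\psi(Y_i)$. Let $f$ be either $\Phi$, or $g\Phi^n$ with $g\in G$ and $n$ large, and let $A$ be its linear part. Then $f$ sends tilings that agree on $B_{r_1-s}$ to tilings that agree on $B_{r_1}$. Each element of $Y_i$ has the form $f(T-x)$ with $T$ in some $Y_j$ and $|x|\le s$, and then $f(Y_j-x)\subset Y_i$. Only finitely many $x$ occur, since $Ax\in\CC(fT')$ for every $T'\in Y_j$. The continuous function $\psi(f(T-x))-A\psi(T)$ on $Y_j$ is constant along orbits, hence constant. So each $K_i$ is a finite union of translates of the sets $AK_j$. For $f=\Phi$ this reads
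\begin{equation}\label{set}
K_i=\bigcup_{(j,a)\in\mathcal D_i}(\Lambda K_j-a^*),
\end{equation}
with finitely many {\em digits} $a\in R_1$.

For $\eta\in H=H\times\{0\}$ define
\[
\Delta(\eta)=\sum_i|K_i\setminus(K_i-\eta)|=\frac12\sum_i|K_i\,\triangle\,(K_i-\eta)|.
\]
This function is continuous, even and subadditive. It is positive for $\eta\ne0$, because $K$ has positive measure and is disjoint from its translates by large multiples of $\eta$. The previous paragraph shows that for each $g\in G$ and each large $n$,
\begin{equation}\label{lip}
\Delta(L\Lambda^n\eta)\le C\Delta(\eta)\qquad(\eta\in H),
\end{equation}
where $C$ depends on $g$ and $n$.

{\em The decay of $\Delta$.} Choose norms in which $\Lambda^{-1}$ contracts $H^+$ and $\Lambda$ contracts $H$, and let $O$ be the closed unit ball of $H$. Fix $r_2$ so large that $|v^+|\le r_2$ implies $|\Lambda^{-1}(v+a-a')^+|\le r_2$ for all digits $a,a'$. The {\em type} of $(\zeta,\eta)\in K\times O$ records which of the statements
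\[
\zeta-v^*\in K_i,\qquad\zeta+\eta-v^*\in K_i\qquad(v\in\hat R_1,\ |v^+|\le r_2)
\]
are true. They all fail unless $v^*\in K+O-K$, so there are finitely many types. Let $\mu_t(\eta)$ be the measure of the set of $\zeta\in K$ for which $(\zeta,\eta)$ has type $t$. It is continuous in $\eta$.

Order the digits. Each $\zeta'\in K$ can be written uniquely as $\Lambda\zeta-a^*$ with $\zeta\in K$ and with the digit $a$ as early as possible. By \eqref{set} and the choice of $r_2$, the type of $(\zeta,\eta)$ and the digit $a$ decide whether $\zeta'=\Lambda\zeta-a^*$ lies in $K$, whether $a$ is its earliest digit, and what the type of $(\zeta',\Lambda\eta)$ is. Hence $\mu(\Lambda\eta)=\mathsf M\mu(\eta)$ for a fixed non-negative matrix $\mathsf M$. Also $\Delta=\mathsf b\mu$ on $O$ for a non-negative row vector $\mathsf b$. So
\begin{equation}\label{sum}
\Delta(\Lambda^k\eta)=\sum_t\beta_t(k)\mu_t(\eta)\qquad(\eta\in O),
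\end{equation}
where $\beta_t(k)=(\mathsf b\mathsf M^k)_t\ge0$. By Perron--Frobenius theory for reducible matrices there is $p$ so that, along $k\in p\N$, each $\beta_t(k)$ is eventually zero or is asymptotic to a positive multiple of some $\kappa^kk^j$ with $j\ge0$. From now on $k\in p\N$.

Consider the types $t$ for which $\mu_t$ is not identically zero on $H'\cap O$, and let $\beta(k)=\kappa^kk^j$ be the largest of their growth rates. Since $0<\Delta(\Lambda^k\eta)\to0$ for $\eta\ne0$, this exists and $0<\kappa<1$. By \eqref{sum} the limit
\[
\Delta_\infty(\eta)=\lim_k\Delta(\Lambda^k\eta)/\beta(k)
\]
exists on $H'\cap O$, hence on $H'$. It is continuous, even, subadditive and not identically zero, and $\Delta_\infty(\Lambda^p\eta)=\kappa^p\Delta_\infty(\eta)$. Its zero set $H''$ is a closed $\Lambda^p$-invariant subgroup, so it is a proper subspace of $H'$. The function $\Delta_\infty$ descends to $H'/H''$, where by homogeneity it tends to infinity at infinity. As no term of \eqref{sum} is negative, for all large $k$ we have the uniform bound
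\begin{equation}\label{lower}
\Delta(\Lambda^k\eta)\ge\tfrac12\beta(k)\Delta_\infty(\eta)\qquad(\eta\in H'\cap O).
\end{equation}

{\em Conclusion.} Fix $g\in G$ and $\eta\in H'$. Since $L_k\eta$ is a polynomial in $k$, there is $i\in p\N$ with $i=O(\log k)$ and $\Lambda^iL_k\eta\in O$. Take $n\in p\N$ in \eqref{lip}. For large $k$, \eqref{lip} and \eqref{lower} give
\[
\begin{split}
C\Delta(\Lambda^{k-n}\eta)&\ge\Delta(L\Lambda^k\eta)=\Delta(\Lambda^{k-i}\Lambda^iL_k\eta)\\
&\ge\tfrac12\beta(k-i)\kappa^i\Delta_\infty(L_k\eta)\ge\tfrac13\beta(k)\Delta_\infty(L_k\eta).
\end{split}
\]
Therefore $\limsup_k\Delta_\infty(L_k\eta)\le C\Delta_\infty(\eta)$. The polynomial $L_k\eta$ is thus bounded modulo $H''$, and so it is constant modulo $H''$. In particular $\Delta_\infty(L\eta)\le C\Delta_\infty(\eta)$, which shows that $H''$ is $G$-invariant. Finally $L_1=L_0$ on $H'/H''$.
\end{proof}

\begin{proposition}\label{nonlattice}
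If $E\ne0$, then every element of $G$ is tame.
\end{proposition}
\begin{proof}
Given $g\in G$, iterate the operation $g\mapsto g_1^{-1}g$. On linear parts it is $L\mapsto U^{-1}L^{-1}UL$. By parts (c) and (d) of Lemma \ref{tame}, it is enough to show that the linear part eventually becomes $I$.

For a Pisot class, Lemma \ref{flag} provides a $G$-invariant flag in $H$ on whose quotients the first iterate acts trivially. Refine the flag so that $U$ also acts trivially on the quotients. The unitriangular group is nilpotent, so all sufficiently late iterates are the identity on $H$. They are defined over $\Q$, so by Galois conjugation they are the identity on $V_1$. We may therefore assume that $L$ is the identity on the primary components of all Pisot classes. We show that $L_k$ is then constant, so that the next iterate is $I$.

Suppose instead that $L_k$ has degree $e\ge1$. Its leading coefficient is rational and is non-zero on the primary component of some class that is not Pisot. By Galois conjugation there are an eigenvalue $a$ with $1\le|a|<\lambda$ and a return vector $z$ for which $P_aL_kz$ has degree $e$.

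Let $v$ be any return vector, and suppose $|\Lambda^{-n}v|\le1$. Write $v=c-c'$ with $c,c'\in\CC(T)$, and approximate $\Lambda^{-j}c$ and $\Lambda^{-j}c'$ to within $s$ by points of $\CC(\Phi^{-j}T)$. Telescoping gives $v=\sum_{j=0}^n\Lambda^jv_j$ with the $v_j$ in a fixed finite subset of $R$. Hence $\|P_av\|\le C(1+n)^C|a|^n$.

By Lemma \ref{returns} this applies to $v=\Lambda^{l(k)}L_kz$. Since $|L_kz|\le Ck^e$, \eqref{iso} allows us to take $n=l(k)+e\log_\lambda k+O(\log\log k)$. We obtain
\[
\|P_aL_kz\|\le C(\log k)^C|a|^{n-l(k)}\le C(\log k)^Ck^{e\log|a|/\log\lambda}=o(k^e),
\]
a contradiction.
\end{proof}

Now suppose that $E=0$, so that $R$ is a lattice. Example 1 shows that the linear parts may generate a free group in this case. Let $X_0=\{T:\CC(T)\subset R\}$. Translation by $R$ makes $X_0$ a minimal, uniquely ergodic subshift, whose suspension is $X$. Let $\nu$ be its invariant measure. Define
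\[
\pi:X\to\varprojlim\R^d/\Lambda^nR,\qquad\pi(T)=\bigl(\Lambda^n\CC(\Phi^{-n}T)+\Lambda^nR\bigr)_{n\ge0}.
\]
This map commutes with translations and intertwines $\Phi$ with the automorphism $\hat\Lambda$ of the solenoid induced by $\Lambda$. It takes $X_0$ onto the odometer $\OO=\varprojlim R/\Lambda^nR$, and it takes $\nu$ to Haar measure.

A {\em sheet at} $y\in\R^d$ is an equivalence class of the relation $T-y\sim T'-y$ on $X_0$. Sheets are clopen, and by FLC only finitely many occur as $y$ ranges over a bounded set. The first part of the next lemma is familiar from the theory of coincidence rank (see \cite{BK}).

\begin{lemma}\label{sheets}
\begin{itemize}
\item[(a)] For almost every $z\in\OO$, no sheet contains two points of $\pi^{-1}(z)$.
\item[(b)] If $T\in X_0$ and $v\in V$, then $V\cap D(T,T-v)$ is dense in $D(T,T-v)$.
\end{itemize}
\end{lemma}
\begin{proof}
The value of $\pi(T)$ determines the coset of $R$ containing $\CC(\Phi^{-n}T)$. It therefore leaves a bounded number of possibilities for the patch of $T$ on $\Lambda^nB_1$, with a bound independent of $n$. So the fibers of $\pi$ are finite. Let $u(z)>0$ be the least distance between distinct points of $\pi^{-1}(z)$, with $u(z)=1$ for a singleton. If two distinct points of this fiber are stably related, then $u(\hat\Lambda^nz)\to0$. By Poincar\'e recurrence this happens only for a null set of $z$ in the solenoid. Translating by the countable dense set $V$, we see that for almost every $z$ all distinct $T,T'\in\pi^{-1}(z)$ have $D(T,T')=\R^d$. This property is translation invariant, so it holds for almost every $z\in\OO$. This proves (a).

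For (b), let $x\in D=D(T,T-v)$. Choose $r$ with $R+B_r=\R^d$, choose $c_n\in R$ within $r$ of $\Lambda^nx$, and put $D_n=\Lambda^nD-c_n$. We have $\Phi^nT-c_n\in X_0$, and $\Lambda^nv$ takes finitely many values modulo $R$. So the non-empty compact sets $D_n\cap B_{2r}$ take finitely many values. Take $n$ large and $n'$ much larger, with the same value. The contraction $y\mapsto\Lambda^{n-n'}(y+c_{n'})-c_n$ maps $D_{n'}$ to $D_n$ and $B_{2r}$ into itself. Its fixed point $y$ therefore lies in $D_n\cap B_{2r}$, and also in $V$. Then $\Lambda^{-n}(y+c_n)$ is a point of $V\cap D$ within $3r\|\Lambda^{-n}\|$ of $x$.
\end{proof}

\begin{proposition}\label{lattice}
If $E=0$, then every element of $G$ is tame.
\end{proposition}
\begin{proof}
We show that $g^{-1}$ is tame for each $g\in G$. By Lemma \ref{poly}, after replacing $g$ by $g\Phi^{n_0}$ we may assume that $L_kR\subset R$ for all $k$. With $N=|\det L|$, the identity $L_k\Lambda^n=\Lambda^nL_{k+n}$ gives
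\begin{equation}\label{index}
N\Lambda^nR\subset L_k\Lambda^nR\subset\Lambda^nR.
\end{equation}
Choose $t_k\in\CC(g_kT_0)\cap B_s$ and put $f_k=\tau_{t_k}g_k$. Since the $R$-orbit of $T_0$ is dense in $X_0$, the map $f_k$ sends $X_0$ into itself, and $\pi f_k=L_k\pi+b_k$ there for some $b_k\in\OO$. Let $F$ be a set of representatives for $R/NR$. The set $f_kX_0$ and the measure $(f_k)_*\nu$ are $NR$-invariant. By minimality the sets $f_kX_0-w$, $w\in F$, cover $X_0$, and by unique ergodicity
\begin{equation}\label{ac}
(f_k)_*\nu\le N^d\nu.
\end{equation}

{\em Compactness in measure.} Call a family of sets {\em totally bounded} if it is so for the distance given by the measure of the symmetric difference. Let $Q\subset X_0$ be a clopen set whose members agree on $B_1$. We claim that for large $k$ the set $f_kQ$ lies in a sheet at $-t_k$, and that the family $\{f_kQ\}_{k\ge0}$ is totally bounded.

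For $T,T'\in Q$, the set $L_kD(T,T')$ misses the ball of radius $1/\|L_k^{-1}\|$. This radius decays at most polynomially and $\delta(g_k)$ decays exponentially, so $g_kT\sim g_kT'$ for large $k$. Thus $f_kQ$ lies in a sheet $\Sigma_k$ at $-t_k$, and there are finitely many such sheets. By Lemma \ref{sheets}(a), up to a null set,
\[
f_kQ=\Sigma_k\cap\pi^{-1}(L_k\pi Q+b_k).
\]
By \eqref{index}, $L_k$ does not increase the measure of subsets of $\OO$. So $L_k\pi Q+b_k$ is approximated in measure as $n\to\infty$, uniformly in $k$, by $L_k(\pi Q+\Lambda^n\OO)+b_k$. The latter is a union of cosets of the open subgroup $N\Lambda^n\OO$, so for each $n$ it takes finitely many values. This proves the claim.

List the clopen subsets of $X_0$ as $Q_1,Q_2,\dots$, and give the group $R$ the pseudo-norm
\[
\|a\|_\nu=\sum_j2^{-j}\nu\bigl(Q_j\,\triangle\,(Q_j+a)\bigr).
\]
We show that $\{L_kv\}_{k\ge0}$ is totally bounded in this pseudo-norm, for each $v\in R$. Let $Q$ run through the classes of $X_0$ under agreement on $B_1\cup(v+B_1)$, and let $w$ run through $F$. The sets $f_kQ-w$ cover $X_0$. For large $k$, translation by $-L_kv$ carries $f_kQ-w$ onto $f_k(Q-v)-w$, which lies in a sheet $\Sigma=\Sigma(k,Q,w)$ from a finite list. By Lemma \ref{sheets}(a), up to a null set,
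\[
Q_j+L_kv=\bigcup_{Q,w}(f_kQ-w)\cap\pi^{-1}\bigl(\pi(Q_j\cap\Sigma)+L_kv\bigr).
\]
The first set in each intersection ranges over a totally bounded family by the claim, and so does the second because $\OO$ is compact. The assertion follows.

{\em Recurrence.} Write $(L_k-L)v=\sum_{j=1}^e\binom kja_j$ with $a_j\in R$. Sums and differences of totally bounded subsets of $R$ are totally bounded. Taking $e-1$ finite differences shows that $\Z a_e$ is totally bounded. Subtracting the top term and continuing, we see that every $\Z a_j$ is. Finitely many such elements generate a group with compact completion.

We now use Weyl's recurrence theorem (see \cite{Fu}): given finitely many elements $a_j$ of a compact abelian group and integer polynomials $p_j$ with $p_j(0)=0$, there are arbitrarily large $k$ for which all $p_j(k)a_j$ are close to $0$. If $x=v/q\in V$ and $k=q\,e!\,k'$, then $(L_k-L)x$ is a combination of the $a_j$ whose coefficients are such polynomials in $k'$. Since $V$ is countable, there is a sequence $k_i\to\infty$ so that, for each $x\in V$ and all large $i$,
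\[
w_i(x):=(L_{k_i}-L)x\in R\qquad\text{and}\qquad\|w_i(x)\|_\nu\le2^{-i}.
\]
By \eqref{ac} and the Borel--Cantelli lemma there is $T\in X_0$ such that, for every $x\in V$, the distance between $f_{k_i}T$ and $f_{k_i}T-w_i(x)$ tends to $0$. Pass to a subsequence with $f_{k_i}T\to T_\infty\in X_0$ and $t_{k_i}\to t$. For $x\in V$, the tiling
\[
f_{k_i}(T-x)=f_{k_i}T-w_i(x)-Lx
\]
then agrees with $T_\infty-Lx$ on any given ball, once $i$ is large.

{\em The limit map.} Put $\bar T=T_\infty+t$. We claim that for all $x,x'\in\R^d$,
\begin{equation}\label{limit}
T-x\nsim T-x'\ \Longrightarrow\ \bar T-Lx\nsim\bar T-Lx'.
\end{equation}
First let $x,x'\in V$. The hypothesis implies that $D(g_k(T-x),g_k(T-x'))$ has a point of norm at most $\|L_k\|\delta(g_k^{-1})$, and this bound tends to $0$. By the agreement just noted, $D(T_\infty-Lx,T_\infty-Lx')$ has points tending to $-t$, and so it contains $-t$. This is the desired conclusion. Lemma \ref{sheets}(b) and the closedness of $D$ extend \eqref{limit} to all $x,x'$ with $x-x'\in V$. If $x-x'\notin V$ the conclusion always holds, since by (F3) stably related translates of a tiling differ by an element of $V$.

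Define $f(\bar T-Lx)=T-x$. By \eqref{limit} and \eqref{coarse}, $f$ is local on the orbit of $\bar T$, so it extends to a local linear map of $X$ with linear part $L^{-1}$. Every tiling agrees on a large ball with a translate of $\bar T$, so \eqref{limit} gives $\delta(f)=0$. By Lemma \ref{tame}(c), some power $(fg)^n$ is a translation, and $fg$ is tame. Thus $g^{-1}$ is a translate of the tame map $(fg)^{n-1}f$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.} Let $M$ be the expansion of $\Psi$ and let $A$ be the slope of $h_0$. The homeomorphism $h_0^{-1}\Psi h_0$ of $X$ has the expanding slope $L=A^{-1}MA$. By Propositions \ref{linear}, \ref{nonlattice} and \ref{lattice}, together with Lemma \ref{tame}(e), it differs by a continuous displacement along orbits from an exact $g\in G$ with linear part $L$. So $\Psi^{-1}h_0g(T)=h_0(T)-u(T)$ for a continuous $u$. Following Franks (\cite{Fr}), put
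\[
h(T)=\lim_{n\to\infty}\Psi^{-n}h_0g^n(T)=h_0(T)-\sum_{j\ge0}M^{-j}u(g^jT).
\]
The series converges uniformly, so $h$ is continuous and homotopic to $h_0$, and $hg=\Psi h$. In the same way $h'=\lim g^{-n}h_0^{-1}\Psi^n$ satisfies $h'\Psi=gh'$. The map $h'h$ commutes with $g$ and has the form $T\mapsto T-w(T)$ with $w$ continuous. Hence $w(gT)=Lw(T)$, and since $w$ is bounded, $w=0$. Similarly $hh'$ is the identity. So $h$ is a homeomorphism conjugating $g$ with $\Psi$.

(i) We must show that $T\sim T'$ if and only if the distance between $g^nT$ and $g^nT'$ tends to $0$. If $T\sim T'$, then the sets $D(g^nT,g^nT')=L^nD(T,T')$ miss larger and larger balls, and \eqref{coarse} applies. Conversely, suppose the distance tends to $0$. Then $g^nT$ and $g^nT'-x_n$ agree on a large ball for some $x_n\to0$. Since $g$ is local, (F1) gives $x_{n+1}=Lx_n$ for large $n$, so $x_n=0$. Thus $g^nT\sim g^nT'$, and $T\sim T'$ by exactness.

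(ii) Let $\alpha$ be the function attached to $h$ by (F4). It differs boundedly from the one attached to $h_0$. From $hg=\Psi h$ and Lemma \ref{cocycle}(b),
\[
\alpha(T,x)=M^{-n}\alpha(g^nT,L^nx)=Ax+O\bigl(\|M^{-n}\|(1+|L^nx|)^\theta\bigr).
\]
If $\Psi$ is isotropic, the error tends to $0$ because $\theta<1$ and $L$ is conjugate to $M$. If $h_0$ is linear, it tends to $0$ because we may take $\theta=0$. In either case $h$ is linear, and it is exact by (i). It therefore matches branch pairs and branch loci.

(iii) If $\Lambda$ is diagonalizable, the polynomial $L_k$ is bounded and hence constant. The maps $g_k$ are exact, so by Lemmas \ref{compact} and \ref{tame}(a) two of them coincide. That is, $g$ commutes with a positive power $\Phi^n$. Both $g$ and $\Phi^n$ are expansive, so every power of either has a finite set of fixed points, and this set is permuted by the other. Hence $g$ and $\Phi$ have the same periodic points.
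\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{sharp}.} For the product substitution,
\[
D(T,T')=\bigcup_i\{x:x_i\in D(T_i,T_i')\}.
\]
If $(T,T')$ is a branch pair, then just one of the sets $D(T_i,T_i')$ is non-empty. For that $i$, $(T_i,T_i')$ is a branch pair of $\sigma_i$, and the boundary of the sector lies in $\{v_i=0\}$. Each $\Omega_i$ has only finitely many asymptotic orbits (\cite{BD}), so the set $\mathcal B_i$ of members of its branch pairs is finite. Thus $\BL(\Phi)$ lies in $\bigcup_i\{T:T_i\in\mathcal B_i\}$, a finite union of closed sets of dimension $d-1$.

We now find a single branch pair of $\Psi$ that sweeps out all of $\OS$. Like every infinite subshift, that of $\sigma_1$ has two distinct sequences that agree on a right half-line. After a translation we obtain $T_1,T_1'\in\Omega_1$ with $0\in D(T_1,T_1')\subset(-\infty,0]$. The word ${+}\,0$ is allowed for $\sigma_2$, the word $\sigma_2(+)$ ends in $+$, and $\sigma_2(0)$ begins with $0$. Let $T_2$ be the fixed tiling with $+$ on $[-1,0]$ and $0$ on $[0,1]$. Choose $T_3,\dots,T_d$ arbitrarily, and put $T=(T_1,T_2,\dots,T_d)$, $T'=(T_1',T_2,\dots,T_d)$ and $\phi=\phi_T=\phi_{T'}$. From $\phi(ny)=m\phi(y)$ and the bounds on the $\phi_b$ we get, for $k\ge0$,
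\[
\phi\le0,\qquad\phi(n^k)=0,\qquad\phi((n-1)n^k)=-m^k.
\]
By \eqref{shear},
\[
D(hT,hT')=\{y:y_1-\omega\phi(y_2)\in D(T_1,T_1')\}.
\]
This set contains $0$ and misses $\{y_1>0\}$, so $(hT,hT')$ is a branch pair. It also contains every $y$ with $y_1=0$ and $y_2=n^k$. So $\tilde\partial S(hT,hT')$ contains every unit vector $v$ with $v_1=0$ and $v_2>0$. By \eqref{shear} again, $h^{-1}(\BL(\Psi))$ contains the closure of the set of tilings
\begin{equation}\label{dense}
(T_1+\omega\phi(y_2),\,T_2-y_2,\,\dots,\,T_d-y_d),\qquad y_2>0.
\end{equation}

On the positive integers $\phi$ changes by steps of size at most $1$ and is unbounded below. So for each integer $j\ge0$ there is an integer $t_j>0$ at which $\phi(t_j)=-j$ and a tile of type $-$ begins. Given a non-empty open subset of $\Omega_2$, primitivity provides $k\ge0$ and $u\in(0,1)$ so that $T_2-n^k(t_j+u)$ lies in that set for every $j$. For $y_2=n^k(t_j+u)$, the first coordinate in \eqref{dense} is
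\[
T_1+\omega m^k\phi_-(u)-j\omega m^k.
\]
By the choice of $\omega$, these tilings are dense in $\Omega_1$ as $j$ varies. The coordinates $y_3,\dots,y_d$ are free. So the tilings \eqref{dense} are dense in $\OP$, and $\BL(\Psi)=\OS$.
\hfill$\square$

\end{document}
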